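\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Cut vertices and $e$-positivity]{A short proof of the cut vertex bound for $e$-positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dahlberg, She and van Willigenburg that deleting a vertex from an $e$-positive connected graph on $n$ vertices leaves fewer than $\log_2 n+1$ components. The proof uses a single family of partitions, has no cases, and needs no reduction to spiders. We also prove the criterion of Wolfgang on which it rests. As a supplement, we give a one-page proof, with no computer calculation, of the stronger theorem of Barth and Fournier and of Tom that at most four components remain, and that if there are four then one is a single vertex.
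\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Stanley's chromatic symmetric function \cite{Stan95} records the proper colourings of a graph together with the number of times each colour is used. A graph is called $e$-positive when this function has nonnegative coefficients in the basis of elementary symmetric functions. Hikita's proof of the Stanley--Stembridge conjecture \cite{Hikita} supplies a large class of such graphs. In the other direction, Wolfgang \cite{Wolfgang} showed that an $e$-positive connected graph can be cut into connected pieces of any prescribed sizes.

Dahlberg, She and van Willigenburg \cite[Theorem 34]{DSvW} used Wolfgang's criterion to bound the number $d$ of components at a cut vertex of such a graph by $d<\log_2 n+1$, where $n$ is the number of vertices. They reduce the problem to spiders, and then treat six cases using matchings, partitions with two parts, and partitions with nearly equal parts. Zheng \cite[Theorem 3.13]{Zheng} improved the bound to $d\leq 5$ by building on one of their constructions, and Tom \cite{Tom} reached $d\leq 4$ by a longer argument that includes a computer calculation.

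Graphs that can be cut into connected pieces of any prescribed sizes have also been studied in their own right. Hor\v{n}\'ak and Wo\'zniak \cite{HW} proved that such trees have maximum degree at most six, and Barth and Fournier \cite{BF} lowered this to four. Baudon, Foucaud, Przyby{\l}o and Wo\'zniak \cite{BFPW} showed that the sizes of the components left by a cutset in such a graph grow exponentially. We rely on these three papers for attribution only, and have not compared their proofs with ours.

In this paper we prove the bound of \cite{DSvW} in two short paragraphs, by showing that each component at a cut vertex is at least as large as all the preceding ones together. This inequality is not new. For spiders it is due to Zheng \cite[Corollary 3.5(1)]{Zheng}, and combining his result with the reduction to spiders is the shortest earlier route to the bound that we know. That route rests on deciding when a spider can be cut into pieces of size $m$ and one smaller remainder, which requires cases according to where the remainder lies \cite[Theorem 3.4]{Zheng}. Our simplification is to add the remainder to one of the other pieces. No small piece is then left to locate, and the argument applies directly to every graph. The paper is organized as follows.

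In Section~\ref{sec:background} we fix notation and prove Wolfgang's criterion, so that we assume only textbook facts about symmetric functions and the chromatic polynomial. In Section~\ref{sec:cut} we prove the main result, given in Theorem~\ref{the:main}.

\begin{theorem*}
Let $v$ be a vertex of a connected graph $G$ on $n$ vertices, and let $G-v$ have $d$ components. If $d\geq\log_2 n+1$, then $G$ is not $e$-positive.
\end{theorem*}

That proof is complete at the end of Section~\ref{sec:cut}. In Section~\ref{sec:four} we show that letting a few parts vary also shortens the proof of the strongest known bound \cite{BF, Tom}, given in Theorem~\ref{the:four}.

\begin{theorem*}
Let $v$ be a vertex of a connected graph $G$. If $G-v$ has at least five components, or has four components none of which is a single vertex, then $G$ is not $e$-positive.
\end{theorem*}

We close in Section~\ref{sec:further} with the case that remains open.

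\section{Background}\label{sec:background}

A \emph{partition} $\lambda\vdash n$ is a weakly decreasing list of positive integers, its \emph{parts}, with sum $n$. Exponents indicate repeated parts. All graphs are finite and simple, and $G$ always has vertex set $V_G$, edge set $E_G$, and $n\geq1$ vertices. We write $G-v$ for the graph obtained by deleting the vertex $v$.

A \emph{connected partition} of $G$ is a division of $V_G$ into nonempty \emph{blocks}, each inducing a connected subgraph. Its \emph{type} is the partition of $n$ listing the sizes of the blocks. We call $G$ \emph{arbitrarily partitionable} if every partition of $n$ occurs as a type. In examples, the \emph{spider} $S(\lambda_1,\ldots,\lambda_d)$ is the tree obtained from disjoint paths on $\lambda_1,\ldots,\lambda_d$ vertices by joining a new vertex to one end of each.

\begin{example}
Every path is arbitrarily partitionable. The claw $S(1,1,1)$ is not, since any two of its edges meet and so the type $(2,2)$ does not occur.
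\end{example}

The \emph{elementary} and \emph{power sum} symmetric functions are
$$e_j=\sum_{i_1<\cdots<i_j}x_{i_1}\cdots x_{i_j}\qquad\text{and}\qquad p_j=\sum_i x_i^j,$$
with $e_0=1$. Put $\bar p_j=(-1)^{j-1}p_j$, and let $e_\lambda$, $p_\lambda$ and $\bar p_\lambda$ denote the corresponding products over the parts of $\lambda$, so that $\bar p_\lambda=\pm p_\lambda$. Each of these three families is a basis of the symmetric functions over $\mathbb{Q}$, and Newton's identity states that
\begin{equation}\label{eq:newton}
je_j=\bar p_1e_{j-1}+\bar p_2e_{j-2}+\cdots+\bar p_je_0.
\end{equation}
See \cite[Section I.2]{Macdonald} for these facts.

\begin{definition}\cite{Stan95}
The \emph{chromatic symmetric function} of $G$ is
$$X_G=\sum_\kappa\prod_{u\in V_G}x_{\kappa(u)},$$
summed over the maps $\kappa:V_G\to\{1,2,\ldots\}$ that give adjacent vertices different values. We call $G$ \emph{$e$-positive} if $X_G=\sum_\lambda a_\lambda e_\lambda$ with every $a_\lambda\geq0$.
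\end{definition}

The next theorem links the two notions. The argument is a standard comparison of power sum coefficients, which Li \cite[Section 2]{Li} gives for trees.

\begin{theorem}\cite[Proposition 1.3.3]{Wolfgang}\label{the:wolfgang}
Every connected $e$-positive graph is arbitrarily partitionable.
\end{theorem}

\begin{proof}
Let $G$ be connected and let $X_G=\sum_{\lambda\vdash n}a_\lambda e_\lambda$ with every $a_\lambda\geq0$. Setting $k$ variables equal to $1$ and the rest to $0$ gives the chromatic polynomial
$$\chi_G(k)=\sum_{\lambda\vdash n}a_\lambda\prod_i\binom{k}{\lambda_i},$$
in which every term with $\lambda\neq(n)$ is divisible by $k^2$. However, the coefficient of $k$ in $\chi_G(k)$ is nonzero. Indeed, deletion--contraction and induction on the number of edges show that $(-1)^{n-1}$ times this coefficient is nonnegative for all graphs, and positive for connected ones, because contracting an edge preserves connectedness. Hence $a_{(n)}>0$.

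By \eqref{eq:newton} and induction, $e_j$ is a combination of all the $\bar p_\mu$ with $\mu\vdash j$, each with a positive coefficient. Thus every $e_\lambda$ is a nonnegative combination of the $\bar p_\mu$. Since $a_{(n)}>0$, every $p_\mu$ with $\mu\vdash n$ has a nonzero coefficient in $X_G$.

For $S\subseteq E_G$, the components of the graph $(V_G,S)$ form a connected partition of $G$, say of type $\lambda(S)$. The monomials of the maps $\kappa$ that are constant on each edge of $S$ sum to $p_{\lambda(S)}$. So inclusion--exclusion gives Stanley's expansion \cite[Theorem 2.5]{Stan95}
$$X_G=\sum_{S\subseteq E_G}(-1)^{|S|}p_{\lambda(S)}.$$
Therefore every $\mu\vdash n$ equals $\lambda(S)$ for some $S$.
\end{proof}

\section{The $e$-positivity of graphs with a cut vertex}\label{sec:cut}

Fix a vertex $v$ of $G$. Let $C_1,\ldots,C_d$ be the components of $G-v$, with sizes $c_1\leq\cdots\leq c_d$, and put
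$$t_i=c_1+\cdots+c_i.$$
A block of a connected partition that avoids $v$ lies inside a single component, and it cannot lie inside a component smaller than itself. This gives the following observation, which also underlies the arguments in \cite{DSvW, Tom, Zheng}.

\begin{observation}\label{obs:absorb}
If every block of a connected partition has more than $c_i$ vertices, then the block containing $v$ contains $C_1,\ldots,C_i$.
\end{observation}

\begin{lemma}\label{lem:double}
If $G$ is arbitrarily partitionable, then $t_i\leq 2c_i$ for $1\leq i\leq d$.
\end{lemma}

\begin{proof}
Divide $n$ into as many parts of size $c_i+1$ as possible, and add the remainder to one of them; there is at least one part since $n>c_i$. All the parts now lie between $c_i+1$ and $2c_i+1$. In a connected partition of this type, the block containing $v$ has at least $t_i+1$ vertices by Observation~\ref{obs:absorb}. Hence $t_i+1\leq 2c_i+1$.
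\end{proof}

\begin{theorem}\label{the:main}
Let $v$ be a vertex of a connected graph $G$ on $n$ vertices, and let $G-v$ have $d$ components. If $d\geq\log_2 n+1$, then $G$ is not arbitrarily partitionable, and so is not $e$-positive.

In particular, no tree on $n$ vertices with a vertex of degree at least $\log_2 n+1$ is $e$-positive.
\end{theorem}

\begin{proof}
Suppose that $G$ is arbitrarily partitionable. For $2\leq i\leq d$, Lemma~\ref{lem:double} gives $t_i\leq 2(t_i-t_{i-1})$, that is, $t_i\geq 2t_{i-1}$. Hence
$$n>t_d\geq 2^{d-1}t_1\geq 2^{d-1},$$
contradicting $d\geq\log_2 n+1$. So $G$ is not $e$-positive by Theorem~\ref{the:wolfgang}. In a tree, $d$ is the degree of $v$.
\end{proof}

The proof of Lemma~\ref{lem:double} also names a type that fails to occur.

\begin{example}
Glue complete graphs on $2$, $3$, $3$ and $9$ vertices at a common vertex $v$. Then $n=14$, the component sizes are $1,2,2,8$, and $t_3=5>2c_3$. Dividing $14$ by $c_3+1=3$ gives the type $(5,3^3)$. It does not occur, because the block containing $v$ would need at least six vertices.
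\end{example}

\section{The $e$-positivity of graphs with four or more components at a vertex}\label{sec:four}

This section is a supplement, and is not used in the proof of Theorem~\ref{the:main}. We follow the strategy of Tom \cite[Section 3]{Tom}, which is to find a partition in which any $q$ parts have their sum in a given interval $I$. He requires $q$ times each part to lie in $I$, and obtains such partitions through a computer search and four ranges of estimates. We exempt $q$ of the parts from this requirement, and then one explicit construction suffices.

Below, $[x,y]$ denotes the set of integers from $x$ to $y$, and parts are \emph{nearly equal} if any two differ by at most $1$.

\begin{lemma}\label{lem:window}
Let $a\geq b$ and $t$ be positive integers, and suppose that $q=\lfloor (b+1)/t\rfloor$ satisfies $1\leq q\leq t/2$. Then $a+b+t+1$ has a partition into more than $q$ parts, each at least $t$, in which any $q$ parts have their sum in $I=[b+1,b+t]$.
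\end{lemma}

\begin{proof}
The interval $I$ consists of $t\geq2q$ integers, so it contains at least two multiples of $q$. Let $qx$ be the least and $qy$ the greatest, and put $\delta=y-x\geq1$. Since $I$ contains only $\delta+1$ multiples of $q$, we have $t\leq(\delta+2)q-1$. Also $q(x-1)\leq b\leq(q+1)t-2$. Therefore
$$q(x-1-t)\leq t-2\leq(\delta+2)q-3<q^2\delta,$$
where the last step holds because $\delta q(q-1)-2q+3\geq q^2-3q+3>0$. Dividing by $q$ gives $q\delta\geq x-t$.

Let $\ell$ be the largest integer with $\ell x\leq a+t$. Then $\ell\geq q$, since $qx\leq b+t\leq a+t$, and so
$$\ell y=\ell x+\ell\delta\geq(\ell+1)x-t\geq a+1.$$
Thus $w=\max(\ell x,a+1)$ lies in both $[\ell x,\ell y]$ and $[a+1,a+t]$, and $s=a+b+t+1-w$ lies in $I$. Split $w$ into $\ell$ parts from $[x,y]$, and split $s$ into $q$ nearly equal parts. Every part is at least $\lfloor(b+1)/q\rfloor\geq t$.

If all the parts of $s$ are at least $x$, then any $q$ parts sum to at least $qx$. Otherwise the parts of $s$ are all at most $x$, so they are the $q$ smallest parts, and any $q$ parts sum to at least $s$. In the same way, either all the parts of $s$ are at most $y$ or they are the $q$ largest parts, so any $q$ parts sum to at most $\max(qy,s)$. As $qx$, $qy$ and $s$ lie in $I$, the result follows.
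\end{proof}

The next theorem is due to Barth and Fournier \cite{BF} for trees, and is proved by Tom \cite{Tom} for all graphs.

\begin{theorem}\label{the:four}
Let $v$ be a vertex of a connected graph $G$. If $G-v$ has at least five components, or has four components none of which is a single vertex, then $G$ is not arbitrarily partitionable, and so is not $e$-positive.
\end{theorem}

\begin{proof}
By Theorem~\ref{the:wolfgang} it is enough to prove the first assertion, so suppose that $G$ is arbitrarily partitionable. In the notation of Section~\ref{sec:cut}, put $a=c_d$, $b=c_{d-1}$ and $t=t_{d-2}$, so that $n=a+b+t+1$. The hypothesis gives $t_{d-3}\geq2$, that is, $t-1>c_{d-2}$. Lemma~\ref{lem:double} gives $b\geq t$, so $q=\lfloor(b+1)/t\rfloor\geq1$.

First let $2q>t$. Then $n\geq2(b+1)\geq2qt>t^2$. Writing $n=k(t-1)+r$ with $0\leq r<t-1$, we have $k>r$, so $(t^r,(t-1)^{k-r})$ is a partition of $n$. In a connected partition of this type, the block containing $v$ has at least $t+1$ vertices by Observation~\ref{obs:absorb}, a contradiction.

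Now let $2q\leq t$, and take a connected partition of the type given by Lemma~\ref{lem:window}. By Observation~\ref{obs:absorb}, the block containing $v$ contains $C_1,\ldots,C_{d-2}$. Every other block that meets $C_{d-1}$ lies inside it, and there are at most $q-1$ of these, since any $q$ blocks have more than $b$ vertices in total. So at most $q$ blocks cover $v$ and $C_1,\ldots,C_{d-1}$, which together have $b+t+1$ vertices. But any $q$ blocks have at most $b+t$ vertices in total, again a contradiction.
\end{proof}

\begin{example}
The spider $S(39,24,4,2,1)$ satisfies all the inequalities of Lemma~\ref{lem:double} at its vertex of degree five. Here $t=7$, $q=3$ and $I=[25,31]$, so $x=9$, $y=10$, $\ell=5$, $w=45$ and $s=26$. Hence the type $(9^7,8)$ does not occur. The exempted parts are needed for this value of $q$, since $n=71$ is not a sum of nines and tens.
\end{example}

\section{Further avenues}\label{sec:further}

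Dahlberg, She and van Willigenburg \cite[Section 6]{DSvW} conjecture that no tree with a vertex of degree at least four is $e$-positive. By Theorem~\ref{the:four}, a counterexample would have maximum degree four, with every vertex of degree four adjacent to a leaf. Tom \cite{Tom}, building on \cite{Zheng}, has ruled out spiders, and Li \cite{Li} has ruled out trees with at most $21$ vertices.

We do not settle the remaining case, and Theorem~\ref{the:wolfgang} alone cannot do so, because the spiders $S(6m,6m-2,1,1)$ are arbitrarily partitionable for all $m\geq1$ \cite{Tom}. The proof of Theorem~\ref{the:wolfgang} uses only that certain power sum coefficients are nonzero. A natural next step, begun in \cite{Li}, is to make use of their sizes.

\begin{thebibliography}{10}

\bibitem{BF} D. Barth and H. Fournier, A degree bound on decomposable trees, \emph{Discrete Math.} 306 (2006), 469--477.

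\bibitem{BFPW} O. Baudon, F. Foucaud, J. Przyby{\l}o and M. Wo\'zniak, On the structure of arbitrarily partitionable graphs with given connectivity, \emph{Discrete Appl. Math.} 162 (2014), 381--385.

\bibitem{DSvW} S. Dahlberg, A. She and S. van Willigenburg, Schur and $e$-positivity of trees and cut vertices, \emph{Electron. J. Combin.} 27 (2020), P1.2. Numbering as in arXiv:1901.02468.

\bibitem{Hikita} T. Hikita, A proof of the Stanley--Stembridge conjecture, arXiv:2410.12758.

\bibitem{HW} M. Hor\v{n}\'ak and M. Wo\'zniak, Arbitrarily vertex decomposable trees are of maximum degree at most six, \emph{Opuscula Math.} 23 (2003), 49--62.

\bibitem{Li} E. Y. H. Li, A quantitative way to $e$-positivity of trees, arXiv:2503.09484.

\bibitem{Macdonald} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

\bibitem{Stan95} R. P. Stanley, A symmetric function generalization of the chromatic polynomial of a graph, \emph{Adv. Math.} 111 (1995), 166--194.

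\bibitem{Tom} F. Tom, Graphs missing a connected partition, arXiv:2409.12934.

\bibitem{Wolfgang} H. L. Wolfgang III, \emph{Two interactions between combinatorics and representation theory: monomial immanants and Hochschild cohomology}, PhD thesis, Massachusetts Institute of Technology, 1997.

\bibitem{Zheng} K. Zheng, On the $e$-positivity of trees and spiders, \emph{J. Combin. Theory Ser. A} 189 (2022), 105608. Numbering as in arXiv:2008.05038.

\end{thebibliography}

\end{document}
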